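# Crossing of directed cycles in random bipolar orientations of the torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study uniform bipolar-oriented triangulations of the torus, a setting proposed by Kenyon, Miller, Sheffield and Wilson. On the torus, the leftmost directed paths end in noncontractible cycles. So do the paths that turn right at each vertex with probability $p$. The two families of cycles may be parallel, or they may cross.

We prove that the walks encoding the triangulation converge to a *Brownian necklace*, jointly with the intersection number of the two families. The limiting intersection number is almost surely finite and is a function of the necklace. It is read from the flow of a skew perturbed Tanaka equation with a periodic driving path.

We also compute the limiting crossing probability for every $p$. In particular, the leftmost and rightmost cycles cross with probability tending to $2/7$.

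## 1 Introduction

### 1.1 Scaling limits of bipolar orientations

A bipolar orientation of a planar map is an acyclic orientation with a single source and a single sink. Kenyon, Miller, Sheffield and Wilson [KMSW19] encoded it by a lattice walk, whose coordinates describe the tree of leftmost outgoing edges and the tree of rightmost incoming edges. They showed that the walk converges to a Brownian excursion of correlation $-1/2$. This is convergence in the *peanosphere sense* [DMS21] to Liouville quantum gravity (LQG) decorated by $\mathrm{SLE}_{12}$.

Other directed paths, such as the rightmost ones, are harder to read from the walk. Three works address this in the plane.

- Gwynne, Holden and Sun [GHS16] proved the joint convergence of the leftmost and rightmost trees for infinite triangulations.
- Borga and Maazoun [BM22] treated finite uniform bipolar orientations. They introduced *coalescent-walk processes*, whose limits solve the perturbed Tanaka equation of [Pro13, FIKP13].
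- Borga [Bor23] added a local time term, obtaining the *skew perturbed Tanaka equation*. He proved that it is strongly well-posed, and that its flow describes SLE flow lines of all angles on LQG surfaces. This is the idea on which we build.

In [KMSW19, Section 6], the authors ask for an extension of their theory to other surfaces, such as the torus. The closest work known to us is that of Di, Holden, Tu and Yu [DHTY26], on annular maps conditioned to contain a crossing leftmost path. They list the torus among future directions, and anticipate that it decomposes into a random number of annuli.

We carry out the extension for triangulations of the torus. Our main concern is a question with no planar counterpart: how are the homology classes of different directed paths related?

### 1.2 Bipolar orientations of the torus

**Definition 1.1.** A *toroidal bipolar triangulation* is a map on the oriented torus with all faces of degree three, loops and multiple edges being allowed. Its edges are directed so that no vertex is a source or a sink, and no face is bounded by a directed cycle.

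Such a map with $n$ vertices has $3n$ edges and $2n$ faces. Call a corner *lateral* if it lies between an incoming and an outgoing edge. Each face has one lateral corner and each vertex has at least two, so each vertex has exactly two. Hence the outgoing edges of a vertex form an interval, with a leftmost and a rightmost element, and so do the incoming edges.

No simple directed cycle bounds a disk. Indeed, doubling the disk would give a triangulated sphere with $F\ge 2V$, whereas $F=2V-4$.

**Definition 1.2.** Fix $p\in[0,1]$. Mark each vertex *right* with probability $p$ and *left* otherwise, independently. A *$p$-path* leaves each vertex by its rightmost or leftmost outgoing edge, according to the mark. A *$p$-cycle* is a cycle in which a $p$-path ends.

The $p$-cycles are simple, disjoint and noncontractible, so they are homologous up to sign. We write $I(p)$ for the absolute value of the algebraic intersection number of a $p$-cycle with a leftmost cycle, that is, a $0$-cycle.

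Let $\mathbf M_n$ be a uniform toroidal bipolar triangulation with $n$ vertices, rooted at an edge. Let $\mathbf I_n(p)$ be its intersection number.

### 1.3 The Brownian necklace

We identify a word in the letters $\mathsf a,\mathsf b,\mathsf c$ with the walk $W=(L,U)$ whose steps are $(1,-1)$, $(-1,0)$ and $(0,1)$ respectively. Its endpoint $\delta=(\delta^L,\delta^U)$ is the *displacement* of the word.

**Definition 1.3.** A *necklace* consists of an integer $k\ge1$, nonzero integers $x_1,\dots,x_{2k}$, words $\omega_1,\dots,\omega_{2k}$ and *twists* $\tau_i\in\{0,\dots,|x_i|-1\}$. With indices modulo $2k$, the displacement of $\omega_i$ is required to be
$$\delta_i=(x_i,x_{i-1})\quad(i\text{ odd}),\qquad \delta_i=(-x_{i-1},-x_i)\quad(i\text{ even}).\tag{1.1}$$

In Section 2.1 we encode $\mathbf M_n$ by a random necklace of total length $3n$. We denote it by $\mathbf N_n$ after dividing time by $3n$, and space and twists by $\sqrt{2n}$.

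From now on, planar Brownian motions have standard coordinates with correlation $-1/2$. We write $g_T$ for their density at time $T$.

**Definition 1.4.** The *Brownian necklace* $\mathbf N$ is sampled as follows. First sample $k$, reals $x_1,\dots,x_{2k}$ and durations $T_1+\dots+T_{2k}=1$ with density
$$\frac{48}{7}\cdot\frac1{2k}\prod_{i=1}^{2k}\frac{|x_i|\,g_{T_i}(\delta_i)}{T_i},\tag{1.2}$$
where $\delta_i$ is given by (1.1). Then sample independent Brownian bridges from $0$ to $\delta_i$ of duration $T_i$, and independent uniform twists $\tau_i\in[0,|x_i|)$.

We check in Section 2.3 that (1.2) has total mass one.

### 1.4 The intersection number and the crossing formula

The skew perturbed Tanaka equation with parameter $q\in(0,1)$, driven by $W=(L,U)$, is
$$dZ=\mathbf 1_{\{Z>0\}}\,dU-\mathbf 1_{\{Z\le0\}}\,dL+(2q-1)\,d\mathcal L^Z,\tag{1.3}$$
where $\mathcal L^Z$ is the symmetric local time of $Z$ at zero.

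We drive (1.3) by the bridges of $\mathbf N$, each repeated periodically. A trajectory is either trapped in one bridge or goes around the necklace forever. In the first case we set $\mathbf I(p)=0$. In the second case, $\mathbf I(p)$ is the denominator of the rotation number of the return map. Section 3.2 gives the precise construction.

**Theorem 1.5.** *Fix $p\in(0,1]$ and set $q=1/(1+p)$. Then $\mathbf I(p)$ is an almost surely finite measurable function of $\mathbf N$, and*
$$(\mathbf N_n,\mathbf I_n(p))\xrightarrow{\ d\ }(\mathbf N,\mathbf I(p)).$$

In particular, the marks do not affect the limit. Two independent markings of $\mathbf M_n$ give the same intersection number with probability tending to one.

The difficulty is that a trajectory meets the same noise at every period, so it is not an adapted solution. We get around this by showing that the singular sets of the flow are too thin to meet each other.

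**Theorem 1.6.** *Fix $p\in(0,1]$ and set $\vartheta=\frac3\pi\arctan\frac{\sqrt3\,p}{2-p}\in(0,1]$. Then*
$$\lim_{n\to\infty}\mathbb P\big(\mathbf I_n(p)\ge1\big)=\frac87\cdot\frac{\vartheta(2-\vartheta)}{(1+\vartheta)(3-\vartheta)}.$$
*The limit equals $2/7$ for $p=1$, and $8/35$ for $p=1/2$.*

**Remark 1.7.** Theorem 1.6 is in the spirit of Pinson's formula for percolation on the torus [Pin94]. We expect $\pi\vartheta/2$ to be the imaginary-geometry angle of the $p$-paths, and refer to [ASY25] for the relation between angle and skewness. We do not use this interpretation.

### 1.5 Open problems

1. **The full law.** Is there a formula for $\mathbb P(\mathbf I(p)=j)$ when $j\ge1$?
2. **The conformal structure.** Our convergence is of peanosphere type. We do not identify $\mathbf N$ with a decorated LQG torus.
3. **Other models.** We do not treat other face degrees, nor the disk with four poles that is also mentioned in [KMSW19].

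## 2 Necklaces and coalescent walks

In this section we encode the triangulation and express $I(p)$ through a coalescent-walk process. We then prove that $\mathbf N_n$ converges to $\mathbf N$.

### 2.1 The bijection

We adapt the exploration of [KMSW19]. The two lateral corners of a vertex $v$ lie in its *left face* and its *right face*, and every face arises in this way exactly once. The *third edge* of a face is the one opposite its lateral corner. We attach three letters to $v$.

| Letter | Edge before it | Edge after it |
|---|---|---|
| $\mathsf a_v$ | rightmost incoming edge of $v$ | leftmost outgoing edge of $v$ |
| $\mathsf b_v$ | rightmost outgoing edge of $v$ | third edge of the right face |
| $\mathsf c_v$ | third edge of the left face | leftmost incoming edge of $v$ |

Looking at the face on the right of an edge, we see that the edge occurs exactly once in the middle column. Looking at the face on its left, it occurs exactly once in the last column. The letters are therefore arranged in cyclic words, called *Peano loops*, whose gaps are the edges.

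Conversely, a necklace groups its letters into triples. Repeat each word periodically, and extend its walk to all integer times. Match $\mathsf c$'s with later $\mathsf a$'s as parentheses, and separately $\mathsf a$'s with later $\mathsf b$'s.

The first matching leaves out $|\delta^U|$ letters per period. They are $\mathsf c$'s if $\delta^U>0$ and $\mathsf a$'s otherwise. Give each the *label* $\frac12-\max U$, where the maximum is over the two ends of its step. Label the letters left out of the second matching by $-\frac12+\max L$. In both cases every element of $\mathbb Z+\frac12$ is used once.

Finally, match label $y$ in $\omega_i$ with label $y+\tau_i$ in $\omega_{i+1}$, modulo $|x_i|$. Here we use the second matching for odd $i$ and the first for even $i$. The twists give all the pairings that reverse the cyclic order.

**Proposition 2.1.** *Necklaces of total length $3n$ are in bijection with toroidal bipolar triangulations with $n$ vertices, equipped with a first Peano loop and a starting edge on each loop.*

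*Proof.* Consider the head of the current edge along a Peano loop. At $\mathsf a_v$ it moves along the leftmost outgoing edge of $v$. At $\mathsf c_v$ it moves along that edge backwards, and at $\mathsf b_v$ it stays put. The incoming edges of each vertex are visited from left to right. So the head follows a contour of the graph of leftmost outgoing edges.

Each component of this graph has exactly one cycle, and hence two contours. For $v$ off the cycle, $\mathsf c_v$ and $\mathsf a_v$ are matched parentheses in one contour. For $v$ on the cycle, all the $\mathsf c_v$ lie in one contour and all the $\mathsf a_v$ in the other, in opposite cyclic orders. The two values of $\delta^U$ are therefore opposite and nonzero.

The same holds for the tail, with rightmost incoming edges, the letters $\mathsf a,\mathsf b$, and $\delta^L$. Each loop thus has one neighbour of each kind. Since the map is connected, the loops form a single necklace.

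Conversely, start from a necklace. Take two triangles for each triple, and name their sides by gaps as in the table. Each gap names one left side and one right side. Gluing these gives a closed, connected, oriented surface.

To turn through the incoming edges of a vertex from left to right, one steps over letters $\mathsf b$, jumps from before $\mathsf c_w$ to after $\mathsf a_w$, and stops in front of a letter $\mathsf a$. This scan always stops. Indeed, in a word with $\delta^U<0$ it advances at a constant value of $U$, and in a word with $\delta^U>0$ it stops or jumps to a word with $\delta^U<0$.

By the matching rule, the scan started after $\mathsf c_v$ stops at $\mathsf a_v$. The outgoing edges behave in the same way. So the vertices are the triples, none is a source or a sink, and $V-E+F=0$. The two constructions are inverse to each other. ∎

Choosing the first loop and the starting edges of $\mathbf M_n$ uniformly, we obtain each necklace with probability proportional to
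$$\frac1{2k\,|\omega_1|\cdots|\omega_{2k}|}.\tag{2.1}$$

### 2.2 The coalescent-walk process

While a periodic word is being read, give the vertices *positions* in $\mathbb Z+\frac12$.

- Between $\mathsf c_v$ and $\mathsf a_v$, the position of $v$ is positive and moves with $U$. It is $\frac12$ at both ends.
- Between $\mathsf a_v$ and $\mathsf b_v$, it is negative and moves with $-L$. It is $-\frac12$ at both ends.

A letter with label $y$ corresponds to the position $y+U$ or $y-L$ on a half-line of times. The head of the current edge is at $\frac12$ and its tail is at $-\frac12$.

Now follow a $p$-path with a token. If $v$ is marked left, the token moves from $v$ to the head of the edge after $\mathsf a_v$. Otherwise it stays on $v$ until $\mathsf b_v$, and then moves to the head of the current edge. Its position is therefore updated by
$$\mathsf c:z\mapsto z+\mathbf 1_{\{z>0\}},\qquad\mathsf b:z\mapsto z+\mathbf 1_{\{z<0\}},\qquad\mathsf a:z\mapsto z-1,\tag{2.2}$$
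except that a letter $\mathsf a$ marked left fixes $\frac12$. These maps are nondecreasing, and form a coalescent-walk process in the sense of [BM22].

Let $\Pi$ be their composition over one period. We call the marked word *open* if $\delta^L\delta^U<0$ and $\Pi$ has no fixed point. In an open word, a token enters with a label $y$ along the coordinate whose displacement is negative. It leaves along the other coordinate with a label $\Psi(y)$.

The map $\Psi$ is nondecreasing. Increasing $y$ by the absolute entrance displacement increases $\Psi(y)$ by the exit displacement. If all words are open, composing the maps $\Psi$ and the twists in the direction of travel gives the *return map* $\mathcal R$. It is nondecreasing, and $\mathcal R(y+d)=\mathcal R(y)+d$ with $d=|x_0|$. Its rotation number is $\lim_j\mathcal R^j(y)/(jd)$.

**Lemma 2.2.** *If some word is not open, then $I(p)=0$. Otherwise $I(p)$ is the denominator of the rotation number of $\mathcal R$.*

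*Proof.* Repeat the necklace periodically and glue as above. This gives a connected cover of the torus with deck group $\mathbb Z$, in which leftmost cycles lift to closed cycles. These cycles are primitive in homology. So the shift of a lifted closed curve is, up to sign, its intersection number with a leftmost cycle.

Exactly half of the $4k$ coordinates in (1.1) are negative. If some word has $\delta^L\delta^U>0$, then some word has two negative coordinates. Its map $\Pi$ moves high positions down and low positions up, so it has a fixed point.

Thus, if some word is not open, some $\Pi$ has a fixed point. Its orbit cannot stay negative, because $\delta^L\ne0$. It therefore describes a $p$-cycle, which lifts to a closed cycle, and $I(p)=0$.

If all words are open, a $p$-cycle goes $I(p)$ times around the necklace. It crosses a given junction at distinct vertices, so it gives an orbit of $\mathcal R$ modulo $d$ with minimal period $I(p)$. For a nondecreasing map, this period is the denominator of the rotation number. ∎

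### 2.3 Convergence to the Brownian necklace

We first collect some integrals. Gluing annuli through Mellin transforms is a device also used in [ARS22].

Let $C$ be a standard Cauchy variable, let $Y=\mu+\sigma C$ with $\sigma>0$, and write $-\mu+i\sigma=\varrho e^{i\varphi}$. For real $s$, a classical integral gives
$$\mathbb E\big[|Y|^{is};Y>0\big]=\varrho^{is}\frac{\sinh\varphi s}{\sinh\pi s},\qquad\mathbb E\big[|Y|^{is};Y<0\big]=\varrho^{is}\frac{\sinh(\pi-\varphi)s}{\sinh\pi s}.\tag{2.3}$$
We set $X=\frac12+\frac{\sqrt3}2C$, for which $\varrho=1$ and $\varphi=2\pi/3$. This is the law of one coordinate of $W$ when the other first hits $-1$. For $\alpha>0$ we also have
$$\prod_\pm\Big(1-\Big(\frac{\sinh\alpha\pm\sinh2\alpha}{\sinh3\alpha}\Big)^2\Big)=\Big(\frac{(1-e^{-2\alpha})(1-e^{-4\alpha})}{1-e^{-6\alpha}}\Big)^2,\tag{2.4}$$
$$-\int_{\mathbb R}\log(1-e^{-2\alpha|s|})\,ds=\frac{\pi^2}{6\alpha}.\tag{2.5}$$

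Let $u(T,\delta)\in[0,1]$ be invariant under Brownian scaling, and put $w_u(\delta)=\int_0^\infty u(T,\delta)g_T(\delta)\,dT/T$. Let $M_k(u)$ be the integral of $\prod_i|x_i|\,u(T_i,\delta_i)g_{T_i}(\delta_i)/T_i$ over all $x_i$ and over the simplex $\sum T_i=1$.

Without the constraint on $S=\sum T_i$, this measure is invariant under $(T,x)\mapsto(\lambda^2T,\lambda x)$. Along these orbits $dS/S=2\,d\log|x_0|$. Hence
$$M_k(u)=\frac12\int_{1\le|x_0|\le e}\ \prod_{i=1}^{2k}|x_{i-1}|\,w_u(\delta_i)\,dx_i.\tag{2.6}$$
Since $w_u$ is homogeneous of degree $-2$, the integral is the density at $0$ of a sum of independent increments $\log|x_i/x_{i-1}|$, summed over the possible signs. It can be computed by Fourier inversion.

For $u\equiv1$ we have $w_1(x,y)=\sqrt3/(2\pi(x^2+xy+y^2))$. The kernel $|x_{i-1}|w_1(\delta_i)\,dx_i$ is then the law of $-x_{i-1}X$. By (2.3), the $2\times2$ matrix of its Mellin transforms, indexed by signs, has eigenvalues
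$$m_\pm(s)=\frac{\sinh(\pi s/3)\pm\sinh(2\pi s/3)}{\sinh\pi s}.$$
So $M_k(1)=\frac1{4\pi}\int(m_+^{2k}+m_-^{2k})\,ds$. By (2.4) and (2.5),
$$\sum_{k\ge1}\frac{M_k(1)}{2k}=-\frac1{8\pi}\int_{\mathbb R}\log\big[(1-m_+^2)(1-m_-^2)\big]\,ds=\frac7{48}.$$
Thus (1.2) is a probability density.

**Proposition 2.3.** *$\mathbf N_n$ converges in distribution to $\mathbf N$.*

*Proof.* Multiply the weight (2.1) by $27^{-n}$, and sum over the words and twists with given $k$, $(x_i)$ and lengths $(\ell_i)$. We get
$$\frac1{2k}\prod_i\frac{|x_i|\,\mathbb P(W(\ell_i)=\delta_i)}{\ell_i},$$
where $W$ has independent uniform letters. By the local limit theorem,
$$\mathbb P(W(\ell)=\delta)\sim\frac3{2n}\,g_{\ell/3n}\big(\delta/\sqrt{2n}\big)$$
when $\ell\equiv\delta^U-\delta^L\pmod3$. The probability vanishes otherwise.

After rescaling, each admissible choice of parameters occupies a cell of volume $n^{1-2k}(2n)^{-k}$. So $n$ times these weights converges vaguely to $7/48$ times (1.2). By Proposition A.1, the total mass converges to $7/48$, so no mass escapes.

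Given the parameters, the walks are independent random walk bridges and the twists are independent and uniform. The result follows. ∎

## 3 The skew perturbed Tanaka equation with a periodic driver

We first study the flow driven by a Brownian motion. We then pass to periodic paths and prove Theorem 1.5. Throughout, $q=1/(1+p)$ and $h_q(z)=(1-q)z^+-qz^-$.

### 3.1 The Brownian motion case

We use the following result. It holds for every parameter $q\in(0,1)$.

**Theorem 3.1** ([Bor23, Theorem 2.1 and Proposition 2.2]). *Equation (1.3), driven by a Brownian motion and started at $0$, has a strong solution, and pathwise uniqueness holds. A process $Z$ solves it if and only if $R=h_q(Z)$ solves*
$$dR=(1-q)\mathbf 1_{\{R>0\}}\,dU-q\mathbf 1_{\{R\le0\}}\,dL.\tag{3.1}$$

The result extends to any starting point, since the solution is explicit until it hits zero. Two solutions that meet stay together.

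Fix a time window $[0,t]$. For rational $z$, let $\Phi(z)$ be the value at time $t$ of the solution started at $z$. Extend $\Phi$ to a nondecreasing map on $\mathbb R$. Let $\widehat\Phi$ be the analogous map with parameter $1-q$, driven by $W(t-\cdot)-W(t)$.

For a letter with map $f$ in (2.2), define a dual map $\widehat f$ on $\mathbb Z$ by requiring that $f(z)>w$ if and only if $z>\widehat f(w)$.

**Lemma 3.2.** *Take independent uniform letters with independent marks. Rescale time by $N$ and space by $\sqrt{2N/3}$. Then the walk, the composition $\Phi_N$ of the maps (2.2) over the window, and the dual composition $\widehat\Phi_N$ converge jointly in distribution to $(W,\Phi,\widehat\Phi)$. The maps converge at all rational points.*

*Proof.* Let $Z_j$ be a token and put $R_j=h_q(Z_j-\frac12)$. When $Z_j\ne\frac12$, the increment of $R$ is
$$(1-q)\mathbf 1_{\{Z_j>0\}}\Delta U-q\mathbf 1_{\{Z_j<0\}}\Delta L.$$
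When $Z_j=\frac12$, its mean is $((1-q)-pq)/3=0$. So $R$ is a martingale with bounded increments and with conditional variance bounded below.

Take a convex test function whose second derivative is the indicator of $[-\varepsilon\sqrt N-1,\varepsilon\sqrt N+1]$. It shows that the expected number of steps with $|R_j|\le\varepsilon\sqrt N$ is $O(\varepsilon N+\sqrt N)$.

The pair $(W,R)$ is tight. By the occupation bound, every limit point is a continuous martingale with the brackets prescribed by (3.1), and $W$ is a Brownian motion in the joint filtration. The difference of the two sides of (3.1) then has zero bracket, so it vanishes. Theorem 3.1 identifies $R$ as a function of $W$. This also gives joint convergence for all starting points.

The dual token moves by $-\Delta U$ when $w\ge1$, and by $\Delta L$ when $w\le-1$. From $0$ it moves down at a letter $\mathsf b$, moves up at a letter $\mathsf a$ marked right, and otherwise stays. So $h_{1-q}(w)$ is a martingale in reversed time, and the same argument applies. ∎

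The solution started at $z$ reaches zero exactly when $z$ lies in
$$H=\Big[\min_{[0,t]}L,\ -\min_{[0,t]}U\Big].$$
On each component of $\mathbb R\setminus H$, the map $\Phi$ is a translation. Let $D$ be the compact set of points of $H$ near which $\Phi$ is not constant. It contains the endpoints of $H$. Let $\widehat D$ be the same set for $\widehat\Phi$.

The discrete duality passes to the limit. Hence, if $\Phi$ equals $y$ on an interval, then $\widehat\Phi$ jumps at $y$. This gives
$$\Phi(H\setminus D)\subset\widehat D.\tag{3.2}$$

The next estimate uses a test function in the spirit of [Pro13]. Below, $K$ denotes constants depending only on $q$ and $t$.

**Lemma 3.3.** *For every interval $J$ of length $\varepsilon$, we have $\mathbb P(D\cap J\neq\emptyset)\le K\varepsilon^{3/5}$. The same holds for $\widehat D$.*

*Proof.* We may assume that $\varepsilon$ is small. Enclose $J$ in an open interval of length at most $2\varepsilon$ with rational endpoints. Let $R\le R'$ be the solutions of (3.1) corresponding to these endpoints, and let $\sigma$ be the first time that $R\le0\le R'$.

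If $D$ meets $J$, then $\sigma\le t$ and the two solutions have not met by time $t$. The time $\sigma$ is zero or a Brownian hitting time, so $\mathbb P(t-\varepsilon^{3/5}<\sigma\le t)\le K\varepsilon^{3/5}$. It remains to bound the probability that they do not meet within time $\varepsilon^{3/5}$ after $\sigma$.

Shift time by $\sigma$, condition on the past, and set $G=R'-R$. Then $|R_0|\le G_0\le2\varepsilon$, and
$$dG=\mathbf 1_{\{R\le0<R'\}}\big((1-q)\,dU+q\,dL\big).$$
On the set $\{R\le0<R'\}$, the bracket of $G$ grows at rate at least $1/4$.

Let $r=\varepsilon^{0.39}$. Let $\zeta$ be the first time that $G\in\{0,r\}$ or $|R|=r$. The bracket of $R$ grows at a rate bounded below, so $\mathbb P(\zeta>\varepsilon^{3/5})$ is smaller than any power of $\varepsilon$. Optional stopping gives
$$\mathbb P(G_\zeta=r)\le\frac{2\varepsilon}r,\qquad\mathbb P(|R_\zeta|=r)\le\frac{2\varepsilon+\mathbb E\ell_\zeta}r,\tag{3.3}$$
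where $\ell$ is the local time of $R$ at zero.

To bound $\mathbb E\ell_\zeta$, consider
$$F=\kappa\,G\log G+\frac{R^-(R')^+}G.$$
The second term lies in $[0,G]$. By the Itô–Tanaka formula, its finite variation part is at least $\frac12d\ell-KG^{-1}\mathbf 1_{\{R\le0<R'\}}ds$. Here we use that $(R')^+=G$ when $R=0$. The drift of $G\log G$ is at least $(8G)^{-1}\mathbf 1_{\{R\le0<R'\}}ds$.

For a large constant $\kappa$, the process $F-\ell/2$ is therefore a local submartingale before $\zeta$. Since $F$ is bounded and $\mathbb EG_\zeta=G_0$,
$$\tfrac12\mathbb E\ell_\zeta\le\kappa G_0\log(r/G_0)+G_0\le K\varepsilon\log(1/\varepsilon).$$
Both bounds in (3.3) are thus $O(\varepsilon^{3/5})$. The proof for $\widehat D$ is the same, with $1-q$ in place of $q$. ∎

Call a compact set *thin* if it meets at most $2^{0.45j}$ dyadic intervals of length $2^{-j}$ for all large $j$. Lemma 3.3 has two consequences.

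- **(T1)** By Borel–Cantelli, $D$ and $\widehat D$ are almost surely thin. The set of differences of two thin sets has zero Lebesgue measure.
- **(T2)** If $D$ and $\widehat D$ come from independent windows, they are almost surely disjoint. Indeed, they both meet a given interval of length $\varepsilon$ with probability $O(\varepsilon^{6/5})$.

### 3.2 The periodic case

Let $(T,\delta)$ be random with a density, and let $W$ be a Brownian bridge from $0$ to $\delta$ of duration $T$. Given $T$, the law of $W$ is absolutely continuous with respect to Wiener measure. We may therefore prove almost sure statements as if $W$ were a Brownian motion.

Extend $W$ by $W(s+T)=W(s)+\delta$, and set $s_j=jT/3$. The window $[s_j,s_{j+1}]$ gives objects $\Phi_j,H_j,D_j,\widehat D_j$, which depend only on $j$ modulo $3$.

An *orbit* is a sequence with $z_{j+1}=\Phi_j(z_j)$. It *touches* at time $j$ if $z_j\in H_j$. It is *regular* if $z_j\notin D_j$ for all $j$. Along a regular orbit, each $\Phi_j$ is continuous at $z_j$.

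Suppose that $\delta^U<0<\delta^L$. The orbit *with entrance label $y$* satisfies $z_j=y+U(s_j)$ for all very negative $j$. It *exits with label $\Psi(y)$* if $z_j=\Psi(y)-L(s_j)$ for all large $j$. Define
$$\mathcal D=\bigcup_j\big(D_j-U(s_j)\big),\qquad\mathcal C=\bigcup_j\big(\widehat D_j+L(s_{j+1})\big).$$
These are closed periodic sets, and locally finite unions of translates of thin sets. When $\delta^L<0<\delta^U$, exchange the roles of $U$ and $-L$.

**Proposition 3.4.** *On the event $\delta^L\delta^U<0$, almost surely exactly one of the following holds.*

1. *There is a point $z^*$ with a regular orbit such that $\Phi_2\circ\Phi_1\circ\Phi_0$ equals $z^*$ near $z^*$.*
2. *For every $y\notin\mathcal D$, the orbit with entrance label $y$ is regular and exits with a label $\Psi(y)\in\mathcal C$. The map $\Psi$ is locally constant on $\mathbb R\setminus\mathcal D$.*

*In case 2 we call $W$ open.*

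*Proof.* We treat $\delta^U<0<\delta^L$, the other case being identical.

*Step 1.* We claim that almost surely, for all $j<j'$, the set $D_{j'}$ is disjoint from both
$$\widehat D_j+U(s_{j'})-U(s_{j+1})\qquad\text{and}\qquad\widehat D_j-L(s_{j'})+L(s_{j+1}).\tag{3.4}$$
For $j'=j+1$ this is (T2). Otherwise, some window strictly between $j$ and $j'$ differs from both of them modulo $3$. Given the other two windows, its Gaussian increment gives the shift in (3.4) a density. The claim follows from (T1).

*Step 2.* Let $y\notin\mathcal D$. At its first touching time the orbit avoids $D_j$, so all nearby labels merge with it. By (3.2), at the next touching time it lies in one of the sets (3.4). By Step 1 and induction, the orbit is regular.

If it touches finitely often, it ends on the negative side, since $\delta^U<0$. It then exits with a label in $\mathcal C$.

*Step 3.* Suppose that it touches infinitely often. The gaps between touching times are bounded, because both coordinates of $\delta$ are nonzero and the sets $H_j$ are bounded. So at each touching time $j'$ after the first, the orbit lies in one of finitely many compact subsets of $H_{j'}\setminus D_{j'}$. On these sets $\Phi_{j'}$ takes finitely many values.

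Hence the monotone sequence $(z_{3j})$ is eventually equal to some $z^*$. Its orbit is regular and touches in each period, which gives case 1.

The two cases exclude each other, since an orbit cannot cross a fixed point. ∎

**Proposition 3.5.** *Consider random marked words that are uniform given their length and displacement. Suppose that the rescaled length and displacement converge in distribution to $(T,\delta)$. Then the words can be coupled with $W$ so that almost surely:*

- *the rescaled walks converge to $W$;*
- *for large $N$, the word is open if and only if $W$ is open;*
- *in the open case, $\Psi_N(y_N)\to\Psi(y)$ whenever $y_N\to y\notin\mathcal D$.*

*Proof.* Condition on the length and displacement, along a convergent sequence of values. By the local limit theorem, the letters in one third of the word have a bounded density with respect to independent letters.

In Lemma 3.2, $\Phi(z)$ is a measurable function of the walk, so it can be approximated in probability by continuous functions of the walk. Such approximations survive a bounded change of density. The walk and the three window maps therefore converge jointly, and Skorokhod's theorem gives a coupling.

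By monotonicity, the discrete maps converge at every continuity point of $\Phi_j$, also along converging arguments. They therefore converge along any finite part of a regular orbit.

In case 1, the discrete period map sends the positions in a small interval around $z^*$ into that interval. So it has a fixed point.

In case 2, the orbit touches only finitely often. The discrete token with label $y_N$ follows it, and exits with a label tending to $\Psi(y)$. In particular, the discrete period map has no fixed point. ∎

*Proof of Theorem 1.5.* By Proposition 2.3, each pair $(T_i,\delta_i)$ has a density. We couple $\mathbf N_n$ and $\mathbf N$ so that the twists converge and Proposition 3.5 holds for every word. If some bridge is not open, set $\mathbf I(p)=0$. Lemma 2.2 then gives $\mathbf I_n(p)=0$ for large $n$.

Otherwise, number the bridges in the direction of travel. The twists are uniform and independent of the bridges given the displacements. By (T1), almost surely the twisted copy of $\mathcal C_i$ is disjoint from $\mathcal D_{i+1}$, for every $i$.

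So the return map $\mathcal R$ is defined and locally constant on $\mathbb R\setminus\mathcal D_1$. Its values lie in a set that is compact modulo $d=|x_0|$ and disjoint from $\mathcal D_1$. On this set $\mathcal R$ takes finitely many values modulo $d$. Hence there are a point $y^*$ and integers $j\ge1$ and $m$ such that $\mathcal R^j=y^*+md$ near $y^*$. Define $\mathbf I(p)$ as the denominator of the rotation number $m/j$.

By Proposition 3.5, for large $n$ the discrete map $\mathcal R_n^j-md_n$ sends the labels in a small interval around $y^*$ into that interval. It has a fixed point, so $\mathcal R_n$ has rotation number $m/j$. Lemma 2.2 gives $\mathbf I_n(p)=\mathbf I(p)$. ∎

## 4 The crossing formula

Let $u(T,\delta)$ be the probability that the bridge with parameters $(T,\delta)$ is open. It vanishes when $\delta^L\delta^U>0$, and it is invariant under Brownian scaling. Put $\psi=\pi\vartheta/3$.

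**Proposition 4.1.** *For real $s$,*
$$m_1(s):=\int_0^\infty x^{is}\,w_u(x,-1)\,dx=\frac{\sinh\psi s}{\sinh(\frac\pi3+\psi)s},$$
$$m_2(s):=\int_0^\infty y^{is}\,w_u(-1,y)\,dy=\frac{\sinh(\frac{2\pi}3-\psi)s}{\sinh(\pi-\psi)s}.$$

We first deduce the theorem.

*Proof of Theorem 1.6.* By Theorem 1.5, the limit is the probability that all bridges of $\mathbf N$ are open. This equals $\frac{48}7\sum_kM_k(u)/(2k)$.

There are two directions of travel. In each, the two kinds of open bridges alternate. So (2.6) and Fourier inversion give $M_k(u)=\frac1{2\pi}\int(m_1m_2)^k\,ds$. Moreover,
$$1-m_1m_2=\frac{\sinh(\pi s)\,\sinh(\pi s/3)}{\sinh\big((\frac\pi3+\psi)s\big)\,\sinh\big((\pi-\psi)s\big)}.$$
By (2.5),
$$\sum_k\frac{M_k(u)}{2k}=-\frac1{4\pi}\int_{\mathbb R}\log(1-m_1m_2)\,ds=\frac18\Big(\frac43-\frac1{1+\vartheta}-\frac1{3-\vartheta}\Big).$$
The last expression equals $\vartheta(2-\vartheta)/\big(6(1+\vartheta)(3-\vartheta)\big)$. ∎

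*Proof of Proposition 4.1.* The idea is to cut a word along its highest periodic token. We then compare words with $\delta^L>0$ to words with $\delta^L<0$, where a periodic token always exists.

*Step 1: first passage words.* Let $\mathbb P_d$ be the law of independent marked letters, stopped when $U$ first hits $-d$. Write $\mathrm{wt}(\omega)$ for the product of the probabilities of the marked letters of $\omega$. By the cycle lemma, a uniform cyclic shift of this word equals $\omega$ with probability $d\,\mathrm{wt}(\omega)/|\omega|$, for every $\omega$ with $\delta^U=-d$.

Let $\mathrm{Fix}$ be the event that $\Pi$ has a fixed point. It is invariant under cyclic shifts. We show below that
$$\lim_{d\to\infty}\mathbb E_d\big[(\delta^L/d)^{is};\ \delta^L>0,\ \mathrm{Fix}^c\big]\tag{4.1}$$
exists. Take $d$ uniform in $\{N,\dots,2N\}$. The rescaled length and displacement then have a limit with density $|\delta^U|g_T(\delta)/T$ on $\{-2\le\delta^U\le-1\}$. Proposition 3.5 and scaling show that (4.1) equals $m_1(s)$.

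*Step 2: blocks.* Run a token from $\frac12$ on independent marked letters, and cut the letters into independent blocks. A block starts with a word $E$, which ends when $U$ has first decreased by one. The last letter of $E$ is an $\mathsf a$, and its mark is the *mark of the block*. If this mark is right, the block continues with a word $E'$, which ends when $L$ has first decreased by one.

After each block the token is back at $\frac12$. Let $\xi$ be the increment of $L$ over $E$, and $\eta$ the increment of $U$ over $E'$. The variable $\xi$ is independent of the mark and of $E'$.

A word made of $\lambda$ blocks, of which $r$ are marked right, has
$$\delta^L=S_\lambda-r,\qquad\delta^U=S'_r-\lambda,$$
where $S_\lambda=\xi_1+\dots+\xi_\lambda$ and $S'_r=\eta_1+\dots+\eta_r$. By Donsker's theorem, $S_\lambda/\lambda$ and $S'_r/r$ both converge in distribution to $X$.

Any periodic token in a word with $\delta^L\delta^U\neq0$ cuts it cyclically into blocks. When $\delta^U<0$ and $\mathrm{Fix}$ holds, there is a highest periodic token.

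Over a word $E$, every token strictly above the given one is translated by $-1$. So the event $A_\lambda$ that the given token is the highest periodic one depends only on the marks of the blocks and on the words $E'$. The same is true of $\delta^U$. Counting cyclic words through their blocks, we obtain for $x\ne0$
$$\mathbb P_d(\mathrm{Fix},\ \delta^L=x)=\sum_{\lambda,r}F_d(\lambda,r)\,\mathbb P(S_\lambda-r=x),\tag{4.2}$$
where
$$F_d(\lambda,r)=\frac d\lambda\,\mathbb P\big(A_\lambda,\ \delta^U=-d,\ r\text{ right marks among }\lambda\text{ blocks}\big).$$

*Step 3: the support of $F_d$.* The probability $\mathbb P(-\lambda\le S_\lambda<0)$ is positive for each $\lambda$ and has a positive limit. So there is $c>0$ such that $\mathbb P(-2\lambda\le S_\lambda-r<0)\ge c$ for all $0\le r\le\lambda$.

By (4.2), $F_d$ has total mass at most $1/c$. Its mass on $\{\lambda\le\sqrt d\}$ is at most $c^{-1}\mathbb P_d(-2\sqrt d\le\delta^L<0)$. This tends to zero, because $\delta^L/d$ converges to $X$. By Hoeffding's inequality, its mass on $\{\lambda>\sqrt d,\ |r-p\lambda|>\lambda^{3/4}\}$ is at most $\sum_{\lambda>\sqrt d}2de^{-2\sqrt\lambda}$, which also tends to zero.

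On the remaining pairs, $(S_\lambda-r)/\lambda$ converges in distribution to $Y=X-p$, uniformly. Put $f_d(s)=\sum F_d(\lambda,r)(\lambda/d)^{is}$. Then (4.2) gives
$$\mathbb E_d\big[|\delta^L/d|^{is};\ \pm\delta^L>0,\ \mathrm{Fix}\big]=f_d(s)\,\mathbb E\big[|Y|^{is};\pm Y>0\big]+o(1).\tag{4.3}$$

*Step 4: elimination of $f_d$.* When $\delta^L<0$, the event $\mathrm{Fix}$ always holds. So with the minus sign, the left side of (4.3) converges to $\sinh(\pi s/3)/\sinh\pi s$. This determines the limit of $f_d(s)$.

Let $\varphi$ be the angle of $Y$ in (2.3). Using (4.3) with the plus sign, we find that (4.1) equals
$$\frac{\sinh\frac{2\pi s}3}{\sinh\pi s}-\frac{\sinh\frac{\pi s}3}{\sinh\pi s}\cdot\frac{\sinh\varphi s}{\sinh(\pi-\varphi)s}=\frac{\sinh(\frac{2\pi}3-\varphi)s}{\sinh(\pi-\varphi)s}.\tag{4.4}$$
Now $\varphi=\arg(p+e^{2\pi i/3})$ and $\psi=\arg(1+pe^{2\pi i/3})$. The product of these two numbers is $(1-p+p^2)e^{2\pi i/3}$, so $\varphi+\psi=2\pi/3$. This gives $m_1$.

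*Step 5: the other direction.* For $m_2$, stop when $L$ first hits $-d$, and cut along the lowest periodic token. Over a word $E'$, every token strictly below it is translated by $+1$. So being lowest, and the value of $\delta^L$, depend only on the words $E$ and their marks.

Identity (4.2) then holds with $\delta^U$ in place of $\delta^L$ and $S'_r-\lambda$ in place of $S_\lambda-r$. Step 3 applies, because $\mathbb P(-r\le S'_r\le0)$ is bounded below. The limit variable is now $Y=pX-1$, whose angle is $\psi$. Formula (4.4) with $\varphi=\psi$ gives $m_2$. ∎

## Appendix A The total mass

Let $\mathcal Z_n$ be the sum of the weights (2.1) over necklaces of total length $3n$, and let $\mathcal Z(z)=\sum\mathcal Z_nz^n$.

**Proposition A.1.** *As $n\to\infty$, we have $n\,27^{-n}\mathcal Z_n\to7/48$.*

We use some classical facts about cubic theta functions [BB91, BBG95]. Let $P(Q)=\prod_{j\ge1}(1-Q^j)$ and
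$$a(Q)=1+6\sum_{j\ge0}\Big(\frac{Q^{3j+1}}{1-Q^{3j+1}}-\frac{Q^{3j+2}}{1-Q^{3j+2}}\Big),\qquad c(Q)=\frac{3Q^{1/3}P(Q^3)^3}{P(Q)}.$$
The relation $x=c(Q)^3/a(Q)^3$ is inverted by
$$Q=e^{-h},\qquad h=\frac{2\pi}{\sqrt3}\,\frac{F(1-x)}{F(x)},\qquad F={}_2F_1(\tfrac13,\tfrac23;1;\cdot).$$
This function $Q(x)$ extends analytically to $\mathbb C\setminus[1,\infty)$, with $|Q|<1$.

*Proof.* *Step 1: a trace.* For small $t>0$, let $V(i,j)$ be the sum of $t^{|\omega|}/|\omega|$ over words with displacement $(i,j)$. Then
$$\sum_{i,j}V(i,j)\,B^{-i}C^j=-\log\Big(1-t\Big(B+C+\frac1{BC}\Big)\Big).$$
In particular, $V(i,j)=V(-j,-i)$. Define $\mathcal A(i,j)=|j|V(i,j)$ for $i,j\ne0$. These entries decay exponentially, so $\mathcal A$ is trace class. By (1.1),
$$\mathcal Z(t^3)=\sum_{k\ge1}\frac{\operatorname{Tr}\mathcal A^{2k}}{2k}.$$

View $\mathcal A$ as acting on functions $\sum_j f_jC^{-j}$ on the unit circle, modulo constants. For $|B|=1$, the argument of the logarithm has two roots in $C$, with $|C_0|<1<|C_1|$. Factoring it shows that
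$$\mathcal A(f_{\rm in}+f_{\rm out})(B)=f_{\rm in}(C_0)+f_{\rm out}(C_1),$$
where $f_{\rm in}$ is holomorphic inside the circle and $f_{\rm out}$ is holomorphic outside it.

*Step 2: uniformization.* For small $Q>0$, set
$$\theta(v)=\prod_{j\ge0}(1-Q^{3j}v)(1-Q^{3j+3}/v),\qquad\beta(v)=Q^{2/3}\frac{\theta(v)\theta(1/v)}{\theta(Qv)\theta(Q/v)}.$$
We have $\theta(Q^3v)=\theta(1/v)=-\theta(v)/v$. Hence $\beta(v)=\beta(1/v)=\beta(Q^3v)$, and $\beta$ has degree two on $\mathbb C^*/Q^{3\mathbb Z}$. The same relations give
$$\beta(v)\,\beta(Qv)\,\beta(Q/v)=1.$$

The sum $\beta(v)+\beta(Qv)+\beta(Q/v)$ is invariant under $v\mapsto Qv$ and $v\mapsto1/v$. Its simple poles therefore cancel, and it is constant. Expanding at $v=1$, its value is
$$Q^{-1/3}\,\frac{\theta(Q)}{P(Q^3)^2}\Big(1-6Q\frac{\theta'(Q)}{\theta(Q)}\Big)=\frac{3a(Q)}{c(Q)}.$$
We take $1/t$ equal to this value, so that $27t^3=x$.

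On $Q^{3/2}\le|v|\le1$ we have
$$\beta(v)=Q^{2/3}\frac{(1-v)(1-1/v)}{1-Q/v}\big(1+O(Q^{1/2})\big).$$
So in this annulus, $\{|\beta|=1\}$ is a Jordan curve $\Gamma$ around $0$, close to the circle $|v|=Q^{2/3}$. The annulus between $\Gamma$ and $1/\Gamma$ covers the unit disk twice. The annulus between $\Gamma$ and $Q^3/\Gamma$ covers its exterior twice. For $B=\beta(v)$ with $v\in\Gamma$, it follows that $C_0=\beta(Q/v)$ and $C_1=\beta(Qv)$.

*Step 3: the spectrum.* Fix $j\ge1$, and set
$$e_s(v)=(Q^{-s/2}v)^j+(Q^{-s/2}v)^{-j},\qquad[s]=Q^{-js/2}-Q^{js/2}.$$
As functions of $\beta(v)$, $e_0$ is holomorphic in the disk and $e_3$ is holomorphic outside it. Steps 1 and 2 give $\mathcal Ae_0=e_2$ and $\mathcal Ae_3=e_1$. Since $[3]e_s=[3-s]e_0+[s]e_3$, the functions $e_0\pm e_3$ are eigenvectors, with eigenvalues $([1]\pm[2])/[3]$.

As $j$ varies, these eigenvectors span the Laurent polynomials in $v$ modulo constants, which are dense on $\Gamma$. So they account for all nonzero eigenvalues, with multiplicity. Lidskii's theorem and (2.4) yield
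$$\mathcal Z(z)=\log\frac{P(Q^3)}{P(Q)P(Q^2)},\qquad27z=\frac{c(Q)^3}{a(Q)^3}.$$
As a check, this gives $\mathcal Z=z+\frac{35}2z^2+\cdots$, in agreement with a direct count of necklaces.

*Step 4: asymptotics.* Let $x=27z$ tend to $1$ in the slit plane, and put $\Lambda=\log\frac{27}{1-x}$. The logarithmic expansion of $F$ gives
$$\frac1h=\frac{3\Lambda}{4\pi^2}+O(|1-x|^{1/2}).$$
The modular transformation of $P$ reads
$$P(e^{-h})=\sqrt{2\pi/h}\;e^{-\pi^2/(6h)+h/24}\,P(e^{-4\pi^2/h}).$$
Applying it at $h$, $2h$ and $3h$, we obtain
$$\mathcal Z=\frac7{48}\Lambda-\frac12\log\Lambda+\text{const}+O(|1-x|^{1/2}).$$
Differentiate in $x$ and apply the transfer theorem [FS09, Theorem VI.3]. This gives $n\,27^{-n}\mathcal Z_n=\frac7{48}+O(1/\log n)$. ∎
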